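\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sO}{\mathcal O}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sS}{\mathcal S}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\HC}{\mathcal H^{\mathsf c}}
\newcommand{\TC}{\mathcal T^{\mathsf c}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\qi}[1]{[\![#1]\!]}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
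\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Irreducible supermodules and blocks]{Irreducible supermodules and blocks of the queer $q$-Schur superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct all irreducible supermodules of the queer $q$-Schur superalgebra $\sQ_q(n,r;\F)$ from those of Hecke--Clifford superalgebras and classical Schur algebras, by means of a Steinberg tensor product theorem. This extends the classification of Du and Wan from generic $q$ to every $q\neq0$ and every field of characteristic different from $2$. We then determine the blocks for all $n$, $r$, $q$ and $\F$. They are given by bar cores, apart from one family in which they are the blocks of a classical Schur algebra. As consequences we obtain the exact range of semisimplicity, and the blocks of the supergroup $Q(n)$ in odd characteristic.
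\end{abstract}

\maketitle

\section{Introduction}

Schur algebras turn the polynomial representation theory of $GL_n$ into a problem about finite dimensional algebras \cite{Gr}. Over $\mathbb C$ they are semisimple, and each irreducible module is obtained from an irreducible module of a symmetric group. In positive characteristic two theorems take the place of this correspondence. Steinberg's tensor product theorem builds all irreducible modules from the restricted ones, and a theorem of Donkin \cite{Do1} sorts them into blocks. Both have counterparts for $q$-Schur algebras; see \cite{DD,Do2,Co}.

For the queer supergroup and its quantisation, the symmetric group is replaced by the Hecke--Clifford superalgebra $\HC_r$ \cite{Se,Ol}. Du and Wan \cite{DW} defined the queer $q$-Schur superalgebra $\sQ_q(n,r;R)$ over a commutative ring as the endomorphism algebra of a tensor space $\TC(n,r)$, and found an integral basis for it. Their classification theorem \cite[Theorem 7.6]{DW} concerns a certain extension of $\mathbb C(\boldsymbol v)$, with $q=\boldsymbol v^2$. There the superalgebra is semisimple, and its irreducible supermodules are the nonzero $\TC(n,r)\otimes_{\HC_r}U$ with $U$ irreducible.

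Several results are available outside the generic case. For $q=1$, Brundan and Kleshchev \cite{BK2,BK3} classified the irreducible supermodules and proved a tensor product theorem and a linkage principle, that is, a necessary condition for lying in one block. For arbitrary $q$, Mori \cite{Mo} labelled the irreducible supermodules by cellular methods. The modular theory of $\HC_r$ was developed in \cite{BK1} for $q$ of odd order and in \cite{Ts} for $q$ of even order greater than $2$. More recently, Chen and Wan \cite{CW} gave a semisimplicity criterion for $\HC_r$, and Fu and Sun \cite{FS} obtained Frobenius morphisms from a presentation of integral queer Schur superalgebras.

In this paper we treat all fields of characteristic different from $2$ and all $q\neq 0$, including $q=\pm1$. We first show in Theorem \ref{steinberg} that the irreducible $\sQ_q(n,r;\F)$-supermodules are the nonzero tensor products
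$$\Theta_n(D)\otimes L_0(\mu)^{[e]},\qquad s+e|\mu|=r.$$
Here $D$ is an irreducible $\HC_s$-supermodule, $\Theta_n(D)$ is an explicit quotient of $\TC(n,s)\otimes_{\HC_s}D$, and $L_0(\mu)^{[e]}$ is the Frobenius twist of an irreducible module of a classical Schur algebra. Our main result, Theorem \ref{blocks}, determines the blocks. Two irreducible supermodules lie in the same block exactly when their highest weights have the same core, unless these weights belong to an explicit exceptional family. In that family the blocks are those of a classical Schur algebra. To our knowledge the theorem is new for $n<r$ even when $q=1$, where it gives the blocks of the supergroup $Q(n)$. We do not determine the characters of the $\Theta_n(D)$.

The paper is arranged as follows. In \S2 we recall the superalgebras and study tensor products of their supermodules. The Frobenius morphism is constructed in \S3, and the irreducible supermodules in \S4. In \S5 we compute central characters, which gives the necessary condition for linkage. In \S6 we show that an irreducible supermodule of the generic Hecke--Clifford superalgebra can form a block by itself only if its label is a core. The blocks are determined in \S7.

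{\it Throughout the paper}, $\F$ is a field of characteristic $p\neq2$, possibly $0$, and $q\in\F^\times$. Put $\qi m_x=1+x+\cdots+x^{m-1}$ and
$$h=\min\{m\geq1\mid\qi m_{q^2}=0\},\qquad e=\min\{m\geq1\mid \qi m_q=\qi m_{q^2}=0\}.$$
If $q\neq\pm1$, then $e$ and $h$ are the orders of $q$ and $q^2$. If $p>0$, then $(h,e)=(p,p)$ for $q=1$ and $(h,e)=(p,2p)$ for $q=-1$. We assume that $e$ is finite, except in Corollary \ref{ss}, which covers the remaining case. Thus $e\geq3$, and either $e=h$ is odd or $e=2h$. Supermodules are finite dimensional, and are not distinguished from their parity shifts. The number of nonzero parts of $\la$ is $\ell(\la)$, and $\unrhd$ is the dominance order.

\section{Queer $q$-Schur superalgebras and tensor products}

Let $\sH_r$ be the Hecke algebra of $\fS_r$ over $\F$, with generators $T_i$ satisfying $(T_i-q)(T_i+1)=0$. The superalgebra $\HC_r$ is obtained by adjoining odd anticommuting elements $c_1,\ldots,c_r$ with
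$$c_i^2=-1,\qquad T_ic_i=c_{i+1}T_i,\qquad T_ic_j=c_jT_i\quad(j\neq i,i+1).$$
It is free over $\sH_r$ on the monomials $c^\al$, $\al\in\{0,1\}^r$. Let $\La(n,r)$ be the set of compositions of $r$ with $n$ parts. For $\la\in\La(n,r)$ put $x_\la=\sum_{w\in\fS_\la}T_w$ and $M^\la=x_\la\HC_r$. Up to isomorphism, $M^\la$ depends only on the multiset of nonzero parts of $\la$.

Let $u_1,\ldots,u_n$ be the standard basis of $\F^n$. We use the usual action of $\sH_r$ on $(\F^n)^{\otimes r}$. The basic tensors of weight $\la$ correspond to the standard basis $x_\la T_d$ of $x_\la\sH_r$, and the weakly increasing one corresponds to $x_\la$. Put
$$\TC(n,r)=(\F^n)^{\otimes r}\otimes_{\sH_r}\HC_r=\bigoplus_{\la\in\La(n,r)}M^\la,\qquad
\sQ(n,r)=\sQ_q(n,r;\F)=\End_{\HC_r}\TC(n,r).$$

We recall the following from \cite[\S\S4--5]{DW}. For $\la_i>0$ and $k=\la_1+\cdots+\la_{i-1}$, left multiplication by $c_{k+1}+qc_{k+2}+\cdots+q^{\la_i-1}c_{k+\la_i}$ is an endomorphism $\theta_i$ of $M^\la$. The $\theta_i$ anticommute, satisfy $\theta_i^2=-\qi{\la_i}_{q^2}$, and generate a Clifford superalgebra $\Gamma_\la$. The superalgebra $\sQ(n,r)$ has a basis $\{\phi_{(A|B)}\}$, compatible with base change. It is indexed by pairs of $n\times n$ matrices, $A$ over $\mathbb N$ and $B$ over $\{0,1\}$, whose entries sum to $r$. If $A+B$ has row sums $\la$, column sums $\mu$ and sequence of entries $\nu$, then $\phi_{(A|B)}$ is a composite
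\begin{equation}\label{factor}
M^\mu\hookrightarrow M^\nu\xrightarrow{\ \theta^B\ }M^\nu\longrightarrow M^\la .
\end{equation}
Here $\theta^B\in\Gamma_\nu$ is the monomial with exponents $B$, and the last map sends $x_\nu$ to $x_\la T_d$, where $d$ is the distinguished double coset representative attached to $A+B$. The $\phi_{(A|0)}$ span the $q$-Schur algebra $\sS_q(n,r)$.

Let $1_\la$ be the projection onto $M^\la$. The weight spaces $W_\la=1_\la W$ of a supermodule define its character $\ch W$, which is a symmetric polynomial. {\it The letter $N$ always denotes an integer at least as large as $n$ and as all degrees under discussion}, and we abbreviate $\sQ(N,r)$ to $\sQ$. For $\omega=(1^r)$ we have $1_\omega\sQ1_\omega=\HC_r$ and $\sQ1_\omega=\TC(N,r)$. Also $\sQ(n,r)=\eta\sQ\eta$, where $\eta=\sum_{\la\in\La(n,r)}1_\la$. We call $W\mapsto\eta W$ {\it truncation}, and use the properties of such functors in \cite[\S6.2]{Gr} freely.

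\begin{lem}[{Mori \cite[\S6]{Mo}}]\label{mori}
For a partition $\la$ of $r$, we have $1_\la\sQ1_\la=\Gamma_\la+J_\la$, where $J_\la=\sum_{\mu\rhd\la}1_\la\sQ1_\mu\sQ1_\la$.
\end{lem}

Multiplication identifies $\TC(n,s)\otimes\TC(n,t)$ with the restriction of $\TC(n,s+t)$ to $\HC_s\otimes\HC_t$. Taking endomorphisms gives a coassociative family of inclusions
$$\sQ(n,s+t)\subseteq\sQ(n,s)\otimes\sQ(n,t).$$
We may therefore form tensor products of supermodules. They commute with truncation, and characters multiply. In particular, $\TC(n,r)=V^{\otimes r}$ for $V=\TC(n,1)$.

\begin{lem}\label{exp}
Let $\mu\in\La(N,s)$ and $\nu\in\La(N,t)$, and suppose that the support of $\mu$ precedes that of $\nu$. Then multiplication by $1_\mu\otimes1_\nu$ gives isomorphisms
$$\sQ1_{\mu+\nu}\cong\sQ1_\mu\otimes\sQ1_\nu,\qquad 1_{\mu+\nu}\sQ\cong1_\mu\sQ\otimes1_\nu\sQ$$
of left and right $\sQ(N,s+t)$-supermodules, respectively.
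\end{lem}
\begin{proof}
By Frobenius reciprocity,
\begin{equation}\label{inv}
\sQ1_\mu=\{m\in\TC(N,s)\mid mT_i=qm\text{ for all }(i,i+1)\in\fS_\mu\}.
\end{equation}
Since $\fS_{\mu+\nu}=\fS_\mu\times\fS_\nu$, the first isomorphism follows.

The two sides of the second have the same dimension by the basis theorem. So it suffices to show that the projection $1_\mu\otimes1_\nu$ kills no nonzero $\HC_{s+t}$-submodule $U$ of $M^{\mu+\nu}$. Write the elements of $U$ as $\sum m_\al\otimes c^\al$, and let $U_0$ be the space of coefficients of $c=c_1\cdots c_{s+t}$. Multiplying by Clifford monomials shows that $U_0\neq0$. Moving $T_i$ to the left of $c^\al$ does not raise the degree in the $c_j$, and $cT_i\equiv(q-1-T_i)c$ modulo lower degree. Hence $U_0$ is a submodule of $x_{\mu+\nu}\sH_{s+t}$. If $x_{\mu+\nu}T_d$ has coefficient $a$ in $m$, then $x_{\mu+\nu}$ has coefficient $q^{\ell(d)}a$ in $mT_{d^{-1}}$. So some element of $U_0$ involves the weakly increasing tensor, and this tensor is fixed by $1_\mu\otimes1_\nu$.
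\end{proof}

For an idempotent $f$, we say that $W$ is {\it cogenerated} by $fW$ if $fW'\ne0$ for every nonzero submodule $W'$. Equivalently, $W$ embeds in a sum of copies of $(f\sQ)^*$. Lemma \ref{exp} and its dual give the following.

\begin{cor}\label{gen}
Let $\mu,\nu$ be as above. If $W$ and $W'$ are generated (resp., cogenerated) by $W_\mu$ and $W'_\nu$, then $W\otimes W'$ is generated (resp., cogenerated) by its weight space of weight $\mu+\nu$. Moreover, $\TC(N,r)\cong(1_\omega\sQ)^*$ is both projective and injective.
\end{cor}

\section{The Frobenius morphism}

Frobenius morphisms are constructed by generators and relations in \cite{FS}. We give a direct construction, since we need a description of the kernel for every $q$.

\begin{lem}\label{split}
Let $a\geq2$. In $\End_{\HC_a}(M^{(a)})=\F\oplus\F\theta$, the maps which factor through $M^{(1,a-1)}$ have the same span as $\theta$, $\qi a_q$ and $\qi a_{q^2}$.
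\end{lem}
\begin{proof}
Let $\iota:M^{(a)}\to M^{(1,a-1)}$ be the inclusion, and let $m$ be the map in the other direction given by left multiplication by $\sum_{i=1}^aT_{i-1}\cdots T_1$. By \eqref{factor}, the span in question is $m\Gamma_{(1,a-1)}\iota$. The algebra $\Gamma_{(1,a-1)}$ has basis $1,\theta_1,\theta',\theta_1\theta'$, where $\theta'=\theta_1+q\theta_2$ satisfies $\theta'\iota=\iota\theta$. We have $m\iota=\qi a_q$. Since $T_{i-1}\cdots T_1c_1=c_iT_{i-1}\cdots T_1$, we also have $m\theta_1\iota=\theta$. The other two basis elements give $\qi a_q\theta$ and $\theta^2=-\qi a_{q^2}$.
\end{proof}

In particular, suppose that $\la$ has a part $a\geq2$ not divisible by $e$, and let $\la'$ be obtained by replacing this part by $1,a-1$. Then
\begin{equation}\label{refine}
1_\la\in\sQ1_{\la'}\sQ.
\end{equation}

Let $S(n,d)$ be the classical Schur algebra over $\F$. The quantum Frobenius morphism \cite{DD}, \cite[\S3.2]{Do2} is a surjection
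\begin{equation}\label{qfrob}
\sS_q(n,ed)\longrightarrow S(n,d),\qquad 1_{e\nu}\longmapsto1_\nu,
\end{equation}
whose kernel is spanned by the $\phi_{(A|0)}$ with $A$ not divisible by $e$. For $q=1$ this is the classical Frobenius morphism. For $q=-1$ it is the quantum Frobenius morphism of order $2$ followed by the classical one.

\begin{prop}\label{frob}
Let $I\subseteq\sQ(n,ed)$ be the span of the $\phi_{(A|B)}$ such that $B\neq0$ or $A$ is not divisible by $e$. Then $I$ is an ideal, and \eqref{qfrob} induces $\sQ(n,ed)/I\cong S(n,d)$. If $n=N$, then $I$ is generated by the $1_\la$ such that $\la$ has a part equal to $1$.
\end{prop}
\begin{proof}
By truncation we may assume $n=N$. Let $I'$ be the ideal generated by these $1_\la$. By \eqref{factor} and Lemma \ref{split}, we have $I\subseteq I'$. Hence $\sQ/I'$ is a quotient of $S(N,d)$, and a supermodule is killed by $I'$ exactly when all its weights are divisible by $e$. It remains to prove $\dim\sQ/I'\geq\dim S(N,d)$.

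For $a\geq0$, let $G_a=\sQ1_{(ea)}/I'1_{(ea)}$, formed in degree $ea$. Regard $u_i^{\otimes e}$ as an element of $\sQ1_{(e)}$ by \eqref{inv}. We claim that it is nonzero in $G_1$. Its weight space is $\End(M^{(e)})$, in which it is the identity. The part of this space lying in $I'$ is spanned by maps factoring through some $M^\nu$ with $\nu_1=1$. By \eqref{factor} these maps factor through $M^{(1,e-1)}$, so they lie in $\F\theta$ by Lemma \ref{split}. The claim follows.

By \eqref{inv} we have $\sQ1_{(ea)}\subseteq(\sQ1_{(e)})^{\otimes a}$, and this induces a map $G_a\to G_1^{\otimes a}$. For $\mu\in\La(N,a)$, the sum of all basic tensors of weight $e\mu$ belongs to $\sQ1_{(ea)}$. Its image in $G_1^{\otimes a}$ has a nonzero component $u_{i_1}^{\otimes e}\otimes\cdots\otimes u_{i_a}^{\otimes e}$. Thus $\dim G_a\geq|\La(N,a)|$. Finally, for $\nu\in\La(N,d)$, Lemma \ref{exp} shows that $\bigotimes_iG_{\nu_i}$ is a quotient of $\sQ1_{e\nu}$. Its weights are divisible by $e$, so
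$$\dim(\sQ/I')1_{e\nu}\geq\prod_i|\La(N,\nu_i)|=\dim S(N,d)1_\nu.$$
Summing over $\nu$ completes the proof.
\end{proof}

For an $S(n,d)$-module $X$, write $X^{[e]}$ for its inflation to $\sQ(n,ed)$. When $n=N$, these are exactly the supermodules with all weights divisible by $e$. For a partition $\mu$ of $d$ with $\ell(\mu)\leq n$, let $\Delta_0(\mu)$ be the Weyl module of $S(n,d)$, and let $L_0(\mu)$ be its absolutely irreducible head.

\section{Irreducible $\sQ_q(n,r;\F)$-supermodules}

A partition $\la$ is {\it $h$-strict} if $\la_i=\la_{i+1}$ implies $h\mid\la_i$. It is {\it restricted} if, in addition, $\la_i-\la_{i+1}\leq e$ for all $i$, with strict inequality whenever $h\mid\la_i$. Each $h$-strict partition is uniquely of the form $\al+e\mu$, with $\al$ restricted and $\mu$ a partition.

Let $\sK$ be the $\Q$-span of the characters of all $\sQ(N,r)$-supermodules, $r\geq0$. It is a subring of the ring of symmetric functions. Let $\mathsf p_k$ be the $k$th power sum. The first part of the next result is Mori's labelling \cite{Mo}; it comes out of the proof of the second part.

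\begin{prop}\label{labels}
\begin{enumerate}
\item Each irreducible $\sQ(N,r)$-supermodule has a unique maximal weight, which determines it. The weights which occur are the $h$-strict partitions of $r$.
\item $\sK=\Q[\mathsf p_k\mid k\text{ is odd or divisible by }e]$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\la$ be a maximal weight of an irreducible $L$; it is a partition. By Lemma \ref{mori}, $L_\la$ is the unique irreducible supermodule of the Clifford superalgebra $\Gamma_\la$, with $J_\la$ acting as zero. So $\la$ determines $L$.

Suppose $\la_i=\la_{i+1}>0$, and let $w$ be the shortest permutation exchanging the two corresponding intervals. Left multiplication by $T_w$ is an automorphism $\sigma$ of $M^\la$, and $\sigma\theta_i=\theta_{i+1}\sigma$. It belongs to $1_\la\sS_q(N,r)1_\la\subseteq\F+J_\la$, so it is a nonzero scalar on $L_\la$. Thus $\theta_i=\theta_{i+1}$ on $L_\la$. As they anticommute, $\theta_i^2=0$, and $h\mid\la_i$. So $\la$ is $h$-strict.

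The characters of the $\sQ1_{(r)}$ are the homogeneous components of $\prod_i(1+t_i)/(1-t_i)$, which generate $\Q[\mathsf p_1,\mathsf p_3,\ldots]$ \cite[III.8]{Ma}. By Proposition \ref{frob}, $\sK$ also contains every $\mathsf p_{ek}$. So $\sK$ contains the ring in (2). The Hilbert series of this ring is $\prod_{k\geq1}(1+t^k)/(1-t^{2hk})$, which is also the generating function of $h$-strict partitions. Hence there are at least as many irreducible supermodules as $h$-strict partitions, and both assertions follow.
\end{proof}

Let $L(\la)$ be the irreducible $\sQ$-supermodule of highest weight $\la$, and let $P(\la)$ be its projective cover. The truncation $L_n(\la)$ is nonzero exactly when $\ell(\la)\leq n$, and these truncations are the irreducible $\sQ(n,r)$-supermodules.

\begin{lem}\label{head}
Let $|\al|=s$ and $L(\al)_\omega\neq0$. Let $X$ be an $S(N,d)$-module.
\begin{enumerate}
\item If $X$ has irreducible head, then so has $P(\al)\otimes X^{[e]}$.
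\item If $X$ is irreducible, then so is $L(\al)\otimes X^{[e]}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f$ be the sum of the $1_\la\in\sQ(N,s+ed)$ with $\la_1=\cdots=\la_s=1$. Let $X'$ be the sum of the weight spaces of $X$ supported on the last $N-s$ coordinates. Since $N-s\geq d$, the functor $X\mapsto X'$ is a Morita equivalence. Let $M$ be $P(\al)$ or $L(\al)$, and put $W=M\otimes X^{[e]}$. By Corollary \ref{gen}, $W$ is generated by $fW$. In case (2) it is also cogenerated by $fW$.

If a weight $\mu+e\nu$ of $W$ begins with $s$ ones, then $\nu_1=\cdots=\nu_s=0$ and $\mu=(1^s)$. Hence
$$fW=M_\omega\otimes(X')^{[e]}.$$
Induction from $\HC_s\otimes\HC_{ed}$ gives a homomorphism $\HC_s\otimes\sQ(N-s,ed)\to f\sQ f$, and this algebra acts on $fW$ factor by factor. Now $P(\al)_\omega$ is the projective cover of the irreducible $\HC_s$-supermodule $L(\al)_\omega$, and the head of $X'$ is absolutely irreducible and purely even. So $fW$ has a unique maximal submodule over this algebra in case (1), and is irreducible in case (2).

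In case (1), $f$ takes each proper submodule of $W$ into this maximal submodule, so the sum of all proper submodules is proper. In case (2), every nonzero submodule of $W$ contains $fW$, and so equals $W$.
\end{proof}

For an irreducible $\HC_s$-supermodule $D$, define the $\sQ(n,s)$-supermodule
$$\Theta_n(D)=\big(\TC(n,s)\otimes_{\HC_s}D\big)\Big/\bigcap_\varphi\ker(\varphi\otimes1),$$
where $\varphi$ runs over $\Hom_{\HC_s}(\TC(n,s),\HC_s)$. By \cite[\S6.2]{Gr}, $\Theta_N(D)$ is the irreducible supermodule whose $\omega$-weight space is $D$. Its truncation is $\Theta_n(D)$.

\begin{thm}\label{steinberg}
The space $D^\al=L(\al)_\omega$ is nonzero exactly when $\al$ is restricted. If $\al$ is restricted, $\mu$ is a partition and $\ell(\al),\ell(\mu)\leq n$, then
$$L_n(\al+e\mu)\cong\Theta_n(D^\al)\otimes L_0(\mu)^{[e]}.$$
For $|\al|+e|\mu|=r$, these form a complete set of nonisomorphic irreducible $\sQ_q(n,r;\F)$-supermodules.
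\end{thm}
\begin{proof}
We may assume $n=N$. Let $\mathcal R$ be the set of $\al$ with $L(\al)_\omega\neq0$. For $\al\in\mathcal R$, Lemma \ref{head} gives $L(\al)\otimes L_0(\mu)^{[e]}\cong L(\al+e\mu)$. We show by induction on $r$ that every irreducible $L$ is of this form.

Choose a weight of $L$ with the largest possible number $s$ of parts equal to $1$. If $s=r$ we are done, so let $s<r$. By \eqref{refine} we may take this weight to be $(1^s,e\nu)$. Then $L$ is a quotient of $V^{\otimes s}\otimes\sQ1_{e\nu}$. The submodule $I1_{e\nu}$ is a sum of images of supermodules $\sQ1_\beta$, where $\beta$ has a part $1$. By Lemma \ref{exp} and the maximality of $s$, there is no nonzero map $V^{\otimes s}\otimes\sQ1_\beta\to L$. Hence $L$ is a quotient of $V^{\otimes s}\otimes X^{[e]}$ for some $X$. By induction, $L$ is a composition factor of $L(\al)\otimes L_0(\mu)^{[e]}\otimes X^{[e]}$ for some $\al\in\mathcal R$ and some $\mu$. The product of the last two factors has all its weights divisible by $e$. So its composition factors are twists, and $L$ has the required form.

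Thus every $h$-strict partition is $\al+e\mu$ with $\al\in\mathcal R$. If the partition is restricted, then $\mu=0$, so it lies in $\mathcal R$. If it is not restricted, write it as $\al+e\mu$ with $\al$ restricted and $\mu\neq0$. Every weight of $L(\al)\otimes L_0(\mu)^{[e]}$ then has a part at least $e$, so the partition is not in $\mathcal R$.
\end{proof}

\begin{rem}
For $q=1$ the tensor product theorem is due to Brundan and Kleshchev \cite{BK3}. The labelling of irreducible $\HC_s$-supermodules by restricted partitions is known from \cite{BK1,BK2,Ts,Mo}. The use of weight spaces in place of Frobenius kernels follows the functorial proofs of Steinberg's theorem for $GL_n$ by Kuhn \cite{Ku} and Touz\'e \cite{To}.
\end{rem}

\section{Central characters and cores}

From now on we assume that $\F$ is algebraically closed. This does not affect blocks. Indeed, distinct irreducible supermodules have no common composition factor after extending scalars, so by Proposition \ref{labels} the only composition factor of $L(\la)\otimes\overline\F$ is the one labelled by $\la$.

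Choose a complete discrete valuation ring $\sO$ of characteristic $0$ with residue field $\F$, and an element $v\in\sO$, transcendental over $\Q$, such that $v^2$ reduces to $q$. We take the fraction field $\K$ large enough to split the algebras below. A finite extension of $\F[[t]]$ will do if $p=0$, and a finite extension of the Witt vectors if $p>0$. Subscripts $\sO$ and $\K$ indicate objects with parameter $v^2$, and a bar indicates reduction to $\F$.

Put $\varepsilon=v-v^{-1}$ and $[m]=(v^m-v^{-m})/\varepsilon$. Let $\an m=[m]$ for odd $m$ and $\an m=[m]/[2]$ for even $m$. Checking the cases $q=1$, $q=-1$ and $q\neq\pm1$ gives
\begin{equation}\label{units}
\an m\in\sO^\times\iff e\nmid m,\qquad \an{em}/\an e\in\sO^\times\ \text{ if $m\neq0$ in $\F$}.
\end{equation}
Let $\dot T_k=v^{-1}T_k$. The Jucys--Murphy elements of \cite{JN} are $X_1=1$ and $X_{k+1}=(\dot T_k-\varepsilon c_kc_{k+1})X_k\dot T_k$. We rescale them so that they remain useful at $q=1$. Write $X_k=1+\varepsilon\xi_k$. Then
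\begin{equation}\label{rec}
\xi_1=0,\qquad\xi_{k+1}=(\dot T_k-\varepsilon c_kc_{k+1})\xi_k\dot T_k+(1-c_kc_{k+1})\dot T_k.
\end{equation}
So $\xi_k$ and $Y_k=\frac12\xi_k^2X_k^{-1}=(X_k+X_k^{-1}-2)/2\varepsilon^2$ lie in $\HC_{r,\sO}$. We use the following known facts.

\begin{itemize}
\item[(G1)] The superalgebra $\HC_{r,\K}$ is split semisimple. Its irreducible supermodules $U^\la$ are labelled by strict partitions, and have type $\mathtt M$ or $\mathtt Q$ as $\ell(\la)$ is even or odd \cite{JN}. The irreducible $\sQ_\K$-supermodules are $V(\la)=\TC(N,r)_\K\otimes_{\HC_{r,\K}}U^\la$ \cite{DW}. The character of $V(\la)$ is a positive multiple of Schur's function $P_\la$ \cite{Se,WW}.

\item[(G2)] The element $X_k$ commutes with $\HC_{k-1,\K}$, and the coefficients of $Z_r=\prod_{k=1}^r(\zeta-Y_k)$, a polynomial in $\zeta$, are central. We have $U^\la=\bigoplus_{\mathsf t}U_{\mathsf t}$ over the standard shifted tableaux of shape $\la$, with $\dim U_{\mathsf t}=2^{r-\lfloor\ell(\la)/2\rfloor}$. If $k$ lies in a box of content $a$ in $\mathsf t$, then $Y_k$ acts on $U_{\mathsf t}$ by $\beta(a)=\an a\an{a+1}$ \cite[\S\S3, 6]{JN}. Here the boxes of row $j$ have contents $0,\ldots,\la_j-1$.

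\item[(G3)] Suppose that $k,k+1$ have contents $a,b$ in $\mathsf t$, with $|a-b|\geq2$, and let $\mathsf t'$ be obtained by exchanging them. On $U_{\mathsf t}\oplus U_{\mathsf t'}$, the element $\dot T_k$ is the sum of an operator preserving both summands and an operator $\Phi_k$ exchanging them. Moreover,
\begin{equation}\label{phi}
\Phi_k^2=\frac{\an{a+b}\an{a+b+2}\an{a-b+1}\an{a-b-1}}{\an{a+b+1}^2\an{a-b}^2}.
\end{equation}
Indeed, the formula for $\Phi_k^2$ in \cite[Proposition 3.1]{JN} evaluates to $(1-[a+b+1]^{-2})(1-[a-b]^{-2})$.
\end{itemize}

The {\it residue} of a content $a$ is the integer $i$ with $0\leq i\leq(e-1)/2$ and $a\equiv i$ or $a\equiv-i-1\pmod e$. Since $\beta(a)-\beta(b)=\an{a-b}\an{a+b+1}$, we have $\bar\beta(a)=\bar\beta(b)$ exactly when $a$ and $b$ have the same residue. For any partition $\la$, put
$$\chi_\la=\prod_j\prod_{0\leq a<\la_j}(\zeta-\bar\beta(a))\in\F[\zeta].$$
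Through their action on $\TC(N,r)$, the coefficients of $Z_r$ are also central elements of $\sQ$.

\begin{prop}\label{central}
For every $h$-strict partition $\la$ of $r$, $Z_r$ acts on $L(\la)$ by $\chi_\la$.
\end{prop}
\begin{proof}
If $\la$ is strict, then $L(\la)$ is a composition factor of $\overline{V(\la)}$, and (G2) applies. We reduce to this case by tensoring with $G=L((e))=L_0((1))^{[e]}$, which is a quotient of the submodule $\sQ1_{(e)}$ of $\TC(N,e)$.

Since $\xi_{e+1}$ commutes with $\HC_e$, it acts on $\TC(N,e)\otimes V$ as an element of $\sQ(N,e)\otimes\End_\F(V)$. It therefore induces an even endomorphism of the $\sQ(N,e+1)$-supermodule $G\otimes V$. This supermodule has the same character as $V\otimes G$, so it is irreducible by Theorem \ref{steinberg}, and $\xi_{e+1}$ is a scalar on it. Over $\K$, the eigenvalues of $Y_{e+1}$ on $\sQ_\K1_{(e)}\otimes V_\K$ are $\beta(e)$ and $\beta(0)$, and both reduce to zero. Hence the scalar is zero.

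By \eqref{rec}, $\xi_{e+k}$ now acts on $G\otimes\TC(N,r)$ as $1\otimes\xi_k$ for all $k$. So $Z_{e+r}$ acts there as $\chi_{(e)}\otimes Z_r$. Every irreducible supermodule $L$ is a subquotient of the faithful module $\TC(N,r)$. Thus, if $Z_r$ acts on $L$ by $\chi$, then $Z_{e+r}$ acts on $G\otimes L$ by $\chi_{(e)}\chi$.

Take $\mu=(\ell(\la),\ldots,2,1)$. Then $\la+e\mu$ is strict, and $L(\la+e\mu)$ is a composition factor of $G^{\otimes|\mu|}\otimes L(\la)$. Since $\chi_{\la+e\mu}=\chi_{(e)}^{|\mu|}\chi_\la$, the result follows.
\end{proof}

For $0<i<e/2$, put
$$\gamma_i(\la)=\#\{j\mid\la_j\equiv i\ (\mathrm{mod}\ e)\}-\#\{j\mid\la_j\equiv-i\ (\mathrm{mod}\ e)\}.$$
A {\it core} is a strict partition such that no part and no sum of two distinct parts is divisible by $e$, and such that $a-e$ is a part whenever $a>e$ is a part. Here parts means nonzero parts. For odd $e$ these are the usual $e$-bar cores.

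\begin{lem}\label{core}
Let $\la$ be $h$-strict. There is a unique core $\ka=\ka(\la)$ with $\gamma(\ka)=\gamma(\la)$ and $|\ka|\equiv|\la|\pmod e$. We have $\ell(\ka)\leq\ell(\la)$, and $|\ka|<|\la|$ unless $\ka=\la$. Moreover, $\chi_\la$ determines $\ka$.
\end{lem}
\begin{proof}
The parts of $\ka$ congruent to $\pm i$ must be the first $|\gamma_i(\la)|$ positive integers in the class of $i$ or of $-i$, according to the sign of $\gamma_i(\la)$. The only other possible part is $h$, when $e=2h$. It must be present exactly when $\la$ has an odd number of parts congruent to $h$. In each class, $\la$ has at least as many distinct parts as $\ka$, which gives the inequalities. If $n_i$ is the multiplicity of the root $\bar\beta(i)$ of $\chi_\la$, then $\gamma_i(\la)$ equals $n_{i-1}-n_i$ when $2i+1\neq e$, and $n_{i-1}-2n_i$ when $2i+1=e$.
\end{proof}

Clearly $\ka(\la+e\mu)=\ka(\la)$. It follows that cores are restricted.

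\begin{cor}\label{linkage}
If $L_n(\la)$ and $L_n(\mu)$ lie in the same block of $\sQ(n,r)$, then $\ka(\la)=\ka(\mu)$.
\end{cor}

\section{Isolated partitions}

Put $d_{\mu\la}=[\overline{V(\mu)}:L(\la)]$. This is zero unless $\mu\unrhd\la$. For restricted $\la$ it equals $[\overline{U^\mu}:D^\la]$. By Brauer reciprocity, the multiplicity of $V(\mu)$ in the lift of $P(\la)$ is $d_{\mu\la}\dim\End L(\la)/\dim\End V(\mu)$.

\begin{lem}\label{indep}
The columns $(d_{\mu\al})_\mu$, for $\al$ restricted, are linearly independent. Equivalently, the classes of the $\overline{U^\mu}$ span the rational Grothendieck group of $\HC_r$.
\end{lem}
\begin{proof}
The $P_\mu$ span $\Omega=\Q[\mathsf p_1,\mathsf p_3,\ldots]$, and $\sK=\Omega+\sum_{k\geq1}\mathsf p_{ek}\sK$ by Proposition \ref{labels}. For restricted $\al$, the coefficient of $\ch L(\al)$ is a linear form on $\sK$ which vanishes on $\mathsf p_{ek}\sK$, by Theorem \ref{steinberg}. So these forms remain independent on $\Omega$.
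\end{proof}

Call a strict partition $\la$ {\it isolated} if all composition factors of $\overline{U^\la}$ are isomorphic, and they occur in no other $\overline{U^\mu}$. Let $z_\la\in\HC_{r,\K}$ be the central idempotent of $U^\la$, which we also regard as a central idempotent of $\sQ_\K$. If $\la$ is isolated, then $z_\la$ is a block idempotent, and so $z_\la\in\HC_{r,\sO}$.

\begin{lem}\label{alone}
If $\la$ is restricted and $d_{\mu\la}=0$ for all $\mu\neq\la$, then $\la$ is strict and isolated.
\end{lem}
\begin{proof}
Some $d_{\mu\la}$ is nonzero, so $\la$ is strict. We must prove that $d_{\la\al}=0$ for restricted $\al\neq\la$. For each $h$-strict $\al$, choose a primitive even idempotent $f_\al\in\sQ_\sO$ with $\sQ f_\al\cong P(\al)$.

We first show that $P(\la)$ has socle $L(\la)$. It is a summand of $\TC(N,r)$. So by Corollary \ref{gen} it is isomorphic to the injective hull $(f_\al\sQ)^*$ of $L(\al)$ for some restricted $\al$. Since $\sQ_\K$ is semisimple, $\dim f_\al\sQ1_\nu=\dim1_\nu\sQ f_\al$ for all $\nu$. Thus $\ch P(\al)=\ch P(\la)$. The columns of $\al$ and $\la$ are then proportional, and $\al=\la$ by Lemma \ref{indep}.

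Next, $\sQ_\sO1_\la$ is a direct sum of modules $\sQ_\sO f_\al$ with $\al\unrhd\la$. Over $\K$, those with $\al=\la$ involve only $V(\la)$, and the others do not involve it. Hence $f=z_\la1_\la$ lies in $\sQ_\sO$, and $\sQ f$ is a sum of copies of $P(\la)$. We may take $f_\la\in f\sQ_\sO f$. Since $V(\la)$ has no weight $\mu\rhd\la$, Lemma \ref{mori} and Nakayama's lemma show that
$$\Gamma_{\la,\sO}\longrightarrow f\sQ_\sO f,\qquad g\longmapsto gf,$$
is surjective. It is injective because $\Gamma_{\la,\K}$ is a simple superalgebra. So $f\sQ f\cong\Gamma_\la$.

The space $M^\la=1_\la\TC(N,r)$ has basis $x_\la c^\al T_d$, and a Clifford algebra is free over the Clifford algebra of a subspace. Hence $M^\la$ is free over $\Gamma_\la$. For restricted $\al$, the space $fP(\al)$ is a summand of it, and so is projective over $f\sQ f$. By Morita equivalence, $f_\la P(\al)$ is projective, hence free, over the local superalgebra $f_\la\sQ f_\la$. If $d_{\la\al}\neq0$, then $f_\la P(\al)\ne0$. A homogeneous basis element then gives a map $\sQ f_\la\to P(\al)$ which is injective on $f_\la\sQ f_\la$. This map is nonzero on the socle $L(\la)$, so it is injective. It splits because $P(\la)$ is injective, and so $\al=\la$.
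\end{proof}

Fix a residue $i$. A {\it slot} is a maximal set of consecutive contents of residue $i$. The slots are:
\begin{itemize}
\item single contents, if $0<i<h-1$;
\item $\{0\}$ and $\{je-1,je\}$ for $j\geq1$, if $i=0$;
\item $\{(2j+1)h-1,(2j+1)h\}$ for $j\geq0$, if $i=h-1$ (which requires $e=2h$).
\end{itemize}
In the last case we call $j$ the {\it index} of the slot. The {\it $i$-string} of a strict partition consists of the strict partitions obtained from it by repeatedly adding and removing boxes of residue $i$. Adding a box of content $a$ replaces a part $a$ by $a+1$, so different slots do not interact. The $i$-string is therefore a product of chains, one for each slot. A slot with $k$ contents contributes a chain with $1$ or $k+1$ elements, and the slot $\{0\}$ always contributes $2$ elements.

The proof of the next lemma uses the Fock space action of Leclerc and Thibon \cite{LT} and a positivity argument familiar from $\mathfrak{sl}_2$-categorification \cite{CR}.

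\begin{lem}\label{down}
If $\la$ is isolated, then so is the smallest element $\nu$ of its $i$-string.
\end{lem}
\begin{proof}
Let $\Res_i$ and $\Ind_i$ be the summands of restriction and induction along the tower $\HC_r$ which divide and multiply the central character by $\zeta-\bar\beta(i)$. They are exact and are defined also over $\sO$. Put $\mathsf u_\mu=2^{\lfloor\ell(\mu)/2\rfloor}[U^\mu]$. By (G1), (G2) and Frobenius reciprocity,
$$\Res_i\mathsf u_\mu=2\sum\mathsf u_{\mu^-},\qquad\Ind_i\mathsf u_\mu=\sum2^{1+\ell(\mu)-\ell(\mu^+)}\mathsf u_{\mu^+},$$
where $\mu^\pm$ runs over the strict partitions obtained by adding or removing one box of residue $i$. Computing slot by slot, we find that $\Res_i\Ind_i-\Ind_i\Res_i$ multiplies $\mathsf u_\mu$ by a scalar. The scalar is $2-4\gamma_1(\mu)$ if $i=0$, is $4\gamma_i(\mu)$ if $i$ is the largest residue, and is $4\gamma_i(\mu)-4\gamma_{i+1}(\mu)$ otherwise. It depends only on $\chi_\mu$. By Lemma \ref{indep}, the commutator is also a scalar on the classes of $\HC_r$-supermodules with a given central character. Consequently,
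\begin{equation}\label{sl2}
\Res_iD=0\quad\Longrightarrow\quad[\Res_i^k\Ind_i^kD]\in\Q[D]\quad\text{for all }k.
\end{equation}

Let $k=|\la|-|\nu|$, and let $D'$ be the composition factor of $\overline{U^\la}$. Since $U^\la$ occurs in $\Ind_i^kU^\nu$, there is a composition factor $D$ of $\overline{U^\nu}$ such that $D'$ occurs in $\Ind_i^kD$. We have $\Res_iD=0$. By \eqref{sl2}, all composition factors of $\Res_i^kD'$ are isomorphic to $D$. Now $\Res_i^kU^\la$ is a nonzero multiple of $U^\nu$, so the same holds for $\overline{U^\nu}$.

Finally, apply $\Res_i^k$ to the lift of the projective cover of $D'$. This gives a nonzero projective lattice whose only constituent over $\K$ is $U^\nu$. Each of its indecomposable summands must be the projective cover of $D$. So $D$ occurs in no $\overline{U^\mu}$ with $\mu\neq\nu$.
\end{proof}

\begin{lem}\label{onebox}
Suppose that a strict partition $\la$ has a removable box of content $a$ and an addable box of content $b$, both of residue $i$ and in different slots. Then $\la$ is not isolated in each of the following cases:
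\begin{enumerate}
\item $0<i<h-1$;
\item $a=0$ or $b=0$;
\item $i=h-1$, and the indices $j,j'$ of the slots satisfy $(2j+1)^2\neq(2j'+1)^2$ in $\F$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $r=|\la|$. Add the box of content $b$, and take a standard tableau $\mathsf t$ of the new shape with $r+1$ in that box and $r$ in the box of content $a$. In the notation of (G3), $z_\la$ is the identity on $U_{\mathsf t}$ and is zero on $U_{\mathsf t'}$. So $z_\la\dot T_r(1-z_\la)\dot T_rz_\la$ acts on $U_{\mathsf t}$ by the scalar \eqref{phi}. If $\la$ were isolated, this element would lie in $\HC_{r+1,\sO}$, and the scalar would lie in $\sO$. We use \eqref{units} to see that it does not.

One of $a-b$ and $a+b+1$ is divisible by $e$, so the denominator is not a unit. In case (1), the arguments in the numerator are congruent to $1$, $-1$, $2a$ and $2a+2$ modulo $e$. None is divisible by $e$, because $h$ divides neither $a$ nor $a+1$. In case (2) we may assume $b=0$ by symmetry. The scalar is then $\an{a+2}\an{a-1}/\an a\an{a+1}$ with $a\equiv0$ or $-1\pmod e$. Its numerator is a unit since $e\geq3$, and its denominator is not. In case (3), exactly one factor of the numerator and one squared factor of the denominator are nonunits. Their arguments are $\pm e(j-j')$ and $e(j+j'+1)$, in some order. Since $(j-j')(j+j'+1)\neq0$ in $\F$, the scalar is a unit multiple of $\an e^{-1}$.
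\end{proof}

\begin{prop}\label{isolated}
Every isolated partition is a core.
\end{prop}
\begin{proof}
We use induction on $|\la|$, and assume $\la\neq\emptyset$. Choose a removable box of $\la$, of residue $i\neq h-1$ if possible, and of residue $i=h-1$ otherwise. The smallest element $\nu$ of the $i$-string is isolated by Lemma \ref{down}, so it is a core.

Suppose $0<i<h-1$. By Lemma \ref{onebox}(1), $\la$ is the largest element of the string. It is obtained from $\nu$ by interchanging the part sizes $a$ and $a+1$ for all $a$ of residue $i$. This operation preserves the conditions defining a core.

Suppose $i=0$. If $\la$ had no part $1$, then content $0$ would be addable, contrary to Lemma \ref{onebox}(2). So content $0$ is removable, and the same lemma shows that $\la$ is the largest element of the string. The core $\nu$ has no part $1$. So its parts congruent to $0$ or $\pm1$ are $e-1,2e-1,\ldots,te-1$ for some $t\geq0$. In $\la$ they are replaced by $1,e+1,\ldots,te+1$, and $\la$ is a core.

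Suppose $i=h-1$. The core $\nu$ has no removable box of residue $i$. So its parts congruent to $h$ or $h\pm1$ are $h-1,3h-1,\ldots,(2t-1)h-1$ for some $t\geq1$, and possibly $h$. The nontrivial chains are those of indices $0,\ldots,t-1$. The largest element of the string is obtained by replacing these $t$ parts by $h+1,3h+1,\ldots,(2t-1)h+1$, and it is a core.

If $t\geq2$, give the slot of index $j<t$ the colour $(2j+1)^2\in\F$. Slots $0$ and $1$ have different colours, since $p\neq2$. By Lemma \ref{onebox}(3), if $\la$ has a removable box in one slot, then it is at the top of the chain in every slot of another colour. Applying this twice shows that $\la$ is the largest element of the string.

If $t=1$, it remains to consider the middle element of the string. If $h$ is not a part of $\nu$, this element is obtained by replacing $h-1$ by $h$, and it is a core. If $h$ is a part of $\nu$, it has a part $h-1$. Its last row then ends in a removable box of content at most $h-2$. By the choice of $i$, it is not $\la$.
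\end{proof}

\section{The blocks}

Fix $n$. In this section all partitions have at most $n$ nonzero parts. For $h$-strict partitions $\la,\mu$ of $r$, write $\la\sim\mu$ if $L_n(\la)$ and $L_n(\mu)$ lie in the same block of $\sQ(n,r)$. Say that $\la$ and $\mu$ are {\it adjacent} if $[P(\la):L(\mu)]\neq0$. This holds exactly when $d_{\nu\la}d_{\nu\mu}\neq0$ for some $\nu$, so it is a symmetric relation. The truncation of $P(\la)$ is the projective cover of $L_n(\la)$. Hence adjacency generates $\sim$.

\begin{lem}\label{nonres}
If $\la$ is not a core, then $\la\sim\mu$ for some $\mu$ which is not restricted.
\end{lem}
\begin{proof}
Let $\mu$ be maximal in the class of $\la$. If $d_{\nu\mu}\neq0$, then $\nu\unrhd\mu$, so $\ell(\nu)\leq n$ and $\nu\sim\mu$. Thus $\nu=\mu$. If $\mu$ were restricted, it would be a core by Lemma \ref{alone} and Proposition \ref{isolated}. Corollary \ref{linkage} and Lemma \ref{core} would then give $\la=\mu$, a contradiction.
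\end{proof}

\begin{lem}\label{lift}
Let $\al$ be restricted and adjacent to $\al'$, and let $\mu$ be a partition. If $L(\la)$ is a composition factor of $L(\al')\otimes\Delta_0(\mu)^{[e]}$, then $\la\sim\al+e\mu$. In particular, $\al'+e\mu\sim\al+e\mu$.
\end{lem}
\begin{proof}
By Lemma \ref{head} and Theorem \ref{steinberg}, $P(\al)\otimes\Delta_0(\mu)^{[e]}$ has head $L(\al+e\mu)$. So it is a quotient of $P(\al+e\mu)$. It has $L(\al')\otimes\Delta_0(\mu)^{[e]}$ as a subquotient, and the latter has highest weight $\al'+e\mu$.
\end{proof}

Call $\la$ {\it exceptional} if $\la_1\equiv\la_2\equiv\cdots\equiv\la_n\pmod e$ and $h\nmid\la_1$. Equivalently, $|\gamma_i(\la)|=n$ for some $i$, so this depends only on $\ka(\la)$. The superalgebra $\sQ(1,r)=\Gamma_{(r)}$ has one block, and we may assume $n\geq2$.

\begin{thm}\label{blocks}
Let $n\geq2$, and let $\la,\mu$ be $h$-strict partitions of $r$ with at most $n$ nonzero parts.
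\begin{enumerate}
\item If $\la$ is not exceptional, then $L_n(\la)$ and $L_n(\mu)$ lie in the same block of $\sQ_q(n,r;\F)$ if and only if $\ka(\la)=\ka(\mu)$, that is, $\gamma(\la)=\gamma(\mu)$.
\item If $\la$ is exceptional and $p=0$, then $L_n(\la)$ is the only irreducible supermodule in its block.
\item If $\la$ is exceptional and $p>0$, let $k$ be maximal such that $ep^k$ divides all $\la_i-\la_j$. Then $L_n(\la)$ and $L_n(\mu)$ lie in the same block if and only if $\mu_i\equiv\la_{w(i)}\pmod{ep^{k+1}}$ for some $w\in\fS_n$ and all $i$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\ka=\ka(\la)$ and $r=|\ka|+ed$. By Corollary \ref{linkage}, we need only consider partitions with core $\ka$. If $d=0$ there is only one, so assume $d\geq1$.

(1) We first show that each such partition is equivalent to $\ka+e\nu$ for some $\nu$. Write it as $\al+e\rho$ with $\al$ restricted, and use induction on $|\al|$. Suppose $\al\neq\ka$. By Lemma \ref{nonres}, there is a sequence $\al=\al^0,\al^1,\ldots,\al^m$ of consecutively adjacent partitions in which only the last is not restricted. Lemma \ref{lift} gives $\al+e\rho\sim\al^m+e\rho$. The restricted part of $\al^m+e\rho$ is smaller than $\al$, so the induction applies.

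Next consider the $h$-strict partitions of $|\ka|+e$ with core $\ka$. All are restricted except $\ka^+=(\ka_1+e,\ka_2,\ldots)$. Since $\ka$ is not exceptional, there is one other than $\ka^+$ with at most $n$ parts. If $\ka=\emptyset$, take $(e-1,1)$. If $0<\ell(\ka)<n$, adjoin a part $e$. If $\ell(\ka)=n$, add $e$ to the largest part not congruent to $\ka_1$. By Lemma \ref{nonres}, the class of this partition contains $\ka^+$. Hence some restricted $\al$ is adjacent to $\ka^+$.

Let $\rho$ be a partition of $d-1$. We have
$$L(\ka^+)\otimes\Delta_0(\rho)^{[e]}\cong L(\ka)\otimes L_0((1))^{[e]}\otimes\Delta_0(\rho)^{[e]}.$$
By Pieri's rule and Theorem \ref{steinberg}, its composition factors include $L(\ka+e\nu)$ for every $\nu$ obtained by adding a box to $\rho$. By Lemma \ref{lift}, all these $\ka+e\nu$ with $\ell(\nu)\leq n$ are equivalent. Any partition of $d$ can be changed into $(d)$ by moving one box at a time from its last row to its first. So all the $\ka+e\nu$ are equivalent, proving (1).

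(2), (3) Here $\ka=(a+(n-1)e,\ldots,a+e,a)$ with $0<a<e$. The $h$-strict partitions with this core are the $\ka+e\nu$, and they are strict with $n$ nonzero parts. For such a partition $\tau$ we have \cite[III.8]{Ma}
$$P_\tau(t_1,\ldots,t_n)=\det(t_i^{\tau_j})\prod_{i<j}\frac{t_i+t_j}{t_i-t_j}.$$
Hence $P_{\ka+e\nu}=P_\ka\cdot s_\nu(t_1^e,\ldots,t_n^e)$. The only composition factor of $\overline{V(\ka)}$ is $L(\ka)$. So by Theorem \ref{steinberg}, $d_{\ka+e\nu,\ka+e\rho}\neq0$ if and only if $[\Delta_0(\nu):L_0(\rho)]\neq0$. Thus $\ka+e\nu\sim\ka+e\rho$ exactly when $\nu$ and $\rho$ label the same block of $S(n,d)$.

If $p=0$, then $S(n,d)$ is semisimple, which gives (2). If $p>0$, let $k$ be maximal such that the numbers $\nu_i-i$, $1\leq i\leq n$, are all congruent modulo $p^k$. Donkin's theorem \cite{Do1} says that $\rho$ lies in the block of $\nu$ exactly when the multisets $\{\nu_i-i\}$ and $\{\rho_i-i\}$ agree modulo $p^{k+1}$. Since $(\ka+e\nu)_i=a+e(n+\nu_i-i)$, this is (3).
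\end{proof}

We can now say exactly when the semisimple situation of \cite{DW} persists. Here we allow $h=e=\infty$.

\begin{cor}\label{ss}
For $r\geq1$, the superalgebra $\sQ_q(n,r;\F)$ is semisimple if and only if $r<h$, or $n=1$ and $h\nmid r$. If $r<h$, its irreducible supermodules are the nonzero $\TC(n,r)\otimes_{\HC_r}D$ with $D$ irreducible.
\end{cor}
\begin{proof}
Let $\la$ be strict. By Lemma \ref{mori}, $1_\la\sQ1_\la/J_\la$ is a quotient of $\Gamma_\la$. Over $\K$ it is nonzero, so it equals the simple superalgebra $\Gamma_{\la,\K}$. Its dimension cannot drop under specialisation, so it equals $\Gamma_\la$ over $\F$. This is semisimple exactly when no nonzero part of $\la$ is divisible by $h$, which settles the case $n=1$. If $n\geq2$ and $r\geq h$, take $\la=(r)$ when $h\mid r$, and the partition with parts $h$ and $r-h$ otherwise. This shows that $\sQ(n,r)$ is not semisimple.

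If $r<h<\infty$, every $h$-strict partition $\la$ of $r$ is a core, so $L(\la)$ is alone in its block of $\sQ$. If $h=\infty$, Propositions \ref{labels}(1) and \ref{central} hold with strict partitions, their proofs needing no twists. Then $\chi_\la$ determines $\la$, and the same conclusion holds. In both cases the block of $L(\la)$ is Morita equivalent to $1_\la\sQ1_\la/J_\la=\Gamma_\la$, which is semisimple. So $\sQ$ is semisimple and each $\sQ1_\omega\otimes_{\HC_r}D$ is irreducible. Now truncate.
\end{proof}

Finally, let $q=1$ and $p>2$, so that $h=e=p$. The irreducible rational representations of the supergroup $Q(n)$ are labelled by their highest weights. These are the weakly decreasing $\la\in\Z^n$ such that $\la_i=\la_{i+1}$ implies $p\mid\la_i$ \cite{BK3}. The definitions of $\gamma(\la)$ and of exceptional weights make sense for such $\la$.

\begin{cor}\label{Qn}
Let $n\geq2$. Two highest weights $\la,\mu$ belong to the same block of $Q(n)$ if and only if $\sum\la_i=\sum\mu_i$ and one of the following holds:
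\begin{enumerate}
\item $\la$ is not exceptional and $\gamma(\la)=\gamma(\mu)$;
\item $\la$ is exceptional and $\la,\mu$ satisfy the congruences of Theorem \ref{blocks}(3).
\end{enumerate}
\end{cor}
\begin{proof}
The polynomial representations of degree $r$ are the $\sQ_1(n,r;\F)$-supermodules \cite{BK2}. Tensoring with the Frobenius twist of the determinant is an autoequivalence of the category of rational representations, and it adds $(p,\ldots,p)$ to highest weights. Every finite dimensional representation becomes polynomial after enough such twists. Applying this to a finite chain of nonsplit extensions, we see that $\la$ and $\mu$ lie in one block if and only if $\la+(mp,\ldots,mp)\sim\mu+(mp,\ldots,mp)$ for some large $m$. The conditions in Theorem \ref{blocks} do not depend on $m$.
\end{proof}

\begin{rem}
(1) If $n\geq r$, then $\sQ(n,r)$ and $\HC_r$ have the same centre, and for $n\geq2$ there are no exceptional weights. So the blocks of $\HC_r$ are given by cores for every $q$. For odd $e$ this is known from \cite{BK1}. For $q=1$ it goes back to Humphreys' work on the double covers of symmetric groups \cite{Hu}.

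(2) For $q=1$, Corollary \ref{linkage} is the linkage principle of \cite{BK3}. Theorem \ref{blocks} shows that its converse can fail only for exceptional weights, and that there it does fail. For example, if $p=3$ and $n=2$, then $(10,1)$ and $(7,4)$ both have core $(4,1)$ but lie in different blocks.
\end{rem}

\end{document}
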